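\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\se{\sigma_{\rm eff}}
\def\bx{\mathbf{x}}
\def\bu{\mathbf{u}}
\def\bX{\mathbf{X}}
\def\sd{\mathsf{d}}
\def\sG{\mathsf{G}}
\def\sL{\mathsf{L}}
\def\loc{{\rm loc}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Fluctuations and large deviations for the stochastic wave equation with drift beyond Dalang's condition}
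\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the stochastic wave equation in dimensions two and three, with a nonlinear drift and a nonlinear multiplicative noise. The noise approximates space-time white noise, and its intensity is tuned so that the variance of the solution stays of order one. Equivalently, a weakly forced wave is averaged over a ball of radius $R$ at a time of order $R$. We prove a functional central limit theorem and a large deviation principle for the spatial averages, on every time interval and with no smallness condition on the coefficients. The Gaussian limit solves a stochastic wave equation coupled with a linearized radiative transport equation. The rate function is explicit, and differs from the Freidlin-Wentzell action through its dependence on the waves radiated in the past. The proofs use It\^o's formula along light cones, velocity averaging, and the conformal Strichartz inequality.
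\end{abstract}

\tableofcontents

\section{Introduction}

The stochastic wave equation
\begin{equation}
\label{SWE0}
\partial_t^2u=\Delta u+b(u)+\s(u)\dot W,\qquad t>0,\ x\in\bR^d,
\end{equation}
describes a vibrating medium under a force which is partly random and depends on the displacement. If the noise is white in time with spatial covariance $f$, a random field solution exists under Dalang's condition $\int(1+|\xi|^2)^{-1}\cF f(\xi)d\xi<\infty$; see \cite{dalang99}. Space-time white noise violates this condition when $d\geq2$.

Much recent work concerns the integral of $u(t,\cdot)$ over the ball $B_R=\{|x|<R\}$ as $R\to\infty$. After the article \cite{HNV} on the heat equation, central limit theorems for \eqref{SWE0} with $b=0$ were obtained in \cite{DNZ,BNZ,NZ} for $d\leq2$, and in \cite{ebina3,ebina4} for $d\geq3$. Balan and Stephenson \cite{BS} included a nonlinear drift for $d\leq2$, and Ebina \cite{ebinaLD} proved a large deviation principle for $d=1$. In all these results, the time and the noise are fixed as $R\to\infty$, so a wave crosses only a negligible part of the ball.

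Here we study the regime in which the waves cross the whole ball. In units where this ball has radius one, the correlation length of the noise is $\e=1/R$, and the noise becomes white in the limit. We let $d\in\{2,3\}$ and consider
\begin{equation}
\label{SWE}
\partial_t^2u_\e=\Delta u_\e+b(u_\e)+\lambda\,\s(u_\e)\dot W_\e,\qquad
\lambda^2=\begin{cases}1/\log(1/\e)&\mbox{if } d=2,\\ \e&\mbox{if } d=3,\end{cases}
\end{equation}
for $0<\e\leq1/3$, with $u_\e(0)=u_0\in C_b^2(\bR^d)$ and $\partial_tu_\e(0)=u_1\in C_b^1(\bR^d)$. The noise is $\dot W_\e=\rho_\e*\dot W$, where $W$ is from now on a space-time white noise, $\rho_\e=\e^{-d}\rho(\cdot/\e)$, and $\rho$ is a smooth even probability density supported in $B_{1/2}$. Its spatial covariance is $f_\e=\e^{-d}f(\cdot/\e)$, with $f=\rho*\rho$.

The field $u_\e(t/R,x/R)$ solves \eqref{SWE0} with the fixed covariance $f$, the drift $R^{-2}b$ and the diffusion coefficient $\lambda R^{(d-3)/2}\s$. Thus, averaging $u_\e(t,\cdot)$ over $B_1$ amounts to averaging that field over $B_R$ at time $Rt$.

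\medskip

A heuristic argument indicates what to expect. If $b=0$ and $\s=1$, then
\[
{\rm Var}\big(u_\e(t,x)\big)=\frac{\lambda^2}{(2\pi)^d}\int_0^t\int_{\bR^d}\frac{\sin^2(s|\xi|)}{|\xi|^2}\cF f(\e\xi)\,d\xi ds,
\]
and our choice of $\lambda$ gives this a finite positive limit. The covariance at two distinct points is $O(\lambda^2)$. So $u_\e$ oscillates rapidly with an amplitude of order one, while its averages fluctuate at order $\lambda$. For general $\s$, the quadratic variation of the stochastic integral defining $u_\e(t,x)$ is an average over the backward light cone. Hence $u_\e$ should look locally like a Gaussian field, whose covariance is carried along light rays. If the local mean changes by $\lambda U$, the emission of waves changes, and the local covariance at later times changes by an amount $\lambda V$ of the same order. A nonlinear drift turns this back into a force acting on the mean. The fluctuations of $u_\e$ should therefore be described by a system for the pair $(U,V)$.

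\medskip

The corresponding problem for the heat equation without drift has been studied in depth; see \cite{CSZ,DG,tao,DGr} for $d=2$ and \cite{GL} for $d\geq3$. There, the coupling must be subcritical, and the averages converge to the solution of the additive heat equation. For waves, the closest result known to us is \cite{OOR}. It shows that the damped cubic equation on the two-dimensional torus, with {\em additive} noise at the scaling \eqref{SWE}, converges to a deterministic equation with a shifted mass. Large deviations at this scaling were obtained in \cite{HW} for the Allen-Cahn equation, also with additive noise, and small-noise large deviations for \eqref{SWE0} with a fixed covariance were proved in \cite{OS}. Gaussian mean-field limits for parabolic equations with random initial data appear in \cite{GRZ,CD}. Radiative transport for {\em linear} waves in random media is studied in \cite{RPK,LS,GK}. The program of deriving fluctuations and large deviations around a kinetic equation was carried out for hard spheres in \cite{BGSS}.

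\medskip

We now introduce the objects needed to state the results. We fix $T>0$ and let $\cH=L^2([0,T]\times\bR^d)$. Let $S_r$ be the uniform probability measure on the sphere $\{|x|=r\}$. The fundamental solution of the wave equation is the measure of mass $t$ given by
\[
G_t=\int_0^t\frac{r}{\sqrt{t^2-r^2}}\,S_r\,dr\quad(d=2),\qquad\qquad G_t=tS_t\quad(d=3).
\]
We write $(G\star H)(t,x)=\int_0^t\int H(s,x+y)G_{t-s}(dy)ds$, and define $S\star H$ in the same way. The free wave $w$ with data $(u_0,u_1)$ is bounded and Lipschitz on $[0,T]\times\bR^d$. The solution of \eqref{SWE} is the predictable field which satisfies
\begin{align}
\label{mild}
u_\e(t,x)&=w(t,x)+\big(G\star b(u_\e)\big)(t,x)+M_t^{t,x},\\
\label{def-M}
M_s^{t,x}&=\lambda\int_0^s\int_{\bR^d}\Big(\int\s\big(u_\e(r,x+y)\big)\rho_\e(x+y-z)\,G_{t-r}(dy)\Big)W(dr,dz).
\end{align}
We consider two hypotheses, the second being the assumption on the coefficients in \cite{BS}:

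\smallskip
(H1) $b$ and $\s$ are Lipschitz;

(H2) $b,\s\in C^2(\bR)$, and their first and second derivatives are bounded.
\smallskip

\noindent Under (H1), for each $\e$ there is a unique solution with moments bounded on $[0,T]\times\bR^d$; see \cite{dalang99,DQ}.

A {\em state} is a pair $(m,A)$, where $m\in\bR$, and $A\geq0$ is a number if $d=2$ and a function in $L^2(\bR^3)$ if $d=3$. The states form a closed subset of a Hilbert space. Each state encodes a stationary Gaussian field $\{\zeta(a)\}_{a\in\bR^d}$, with mean $m$ and covariance
\[
Q(a)=A^2\quad(d=2),\qquad\qquad Q(a)=\int_{\bR^3}\cos(\xi\cdot a)A^2(\xi)d\xi\quad(d=3).
\]
This field is the model for $a\mapsto u_\e(t,x+\e a)$. For $g:\bR^2\to\bR$, let $\av{g}(a)=\bE[g(\zeta(0),\zeta(a))]$. A function on $\bR$ is regarded as a function of the first variable, so that $\av b=\bE[b(\zeta(0))]$. We set
\[
\Sigma(a)=\av{\s\otimes\s}(a)=\bE\big[\s(\zeta(0))\s(\zeta(a))\big],\qquad \se=\Big(\int f(a)\Sigma(a)da\Big)^{1/2}.
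\]
When the state depends on $(t,x)$, so do these quantities. For any function $\Sigma(t,x,a)$ which is continuous, even and non-negative definite in $a$, we define $\cA[\Sigma]\geq0$ by
\begin{align*}
\cA[\Sigma]^2(t,x)&=\frac1{4\pi}\int_0^t\int\Sigma\big(s,x-(t-s)\theta,0\big)S_1(d\theta)ds&&(d=2),\\
\cA[\Sigma]^2(t,x,\xi)&=\frac1{16\pi^3|\xi|^2}\int_0^t\cF(f\Sigma)\Big(s,x-(t-s)\frac{\xi}{|\xi|},\xi\Big)ds&&(d=3),
\end{align*}
where the Fourier transform acts on $a$. These formulas solve transport equations with unit speed. The {\em kinetic system with control} $\eta\in\cH$ is
\begin{equation}
\label{kin}
m=w+G\star\big(\av b+\se\,\eta\big),\qquad A=\cA[\Sigma].
\end{equation}
Under (H1), it has a unique solution $(m^\eta,A^\eta)$ in $L^4_\loc$ (Proposition \ref{prop-kin}). Its second equation implies that $Q=\cT\Sigma$, where
\begin{equation}
\label{def-T}
(\cT H)(t,x,a)=\int_0^t\int H(s,x+y,h)\,\Lambda_{t-s,a}(dy,dh)\,ds
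\end{equation}
and the measure $\Lambda_{\tau,a}$ acts on a function $\Phi(y,h)$ by
\[
\Lambda_{\tau,a}(\Phi)=\frac1{4\pi}\begin{cases}\displaystyle\int\Phi(\tau\theta,0)\,S_1(d\theta)&\mbox{if }d=2,\\[3mm]
\displaystyle\int\int_{\theta^\perp}f(a+z)\Phi(\tau\theta,a+z)\,dz\,S_1(d\theta)&\mbox{if }d=3.\end{cases}
\]

For the first two theorems, we assume (H2) and compute all Gaussian averages in the state $(m^0,A^0)$. Let $\cO$ be the class of $g\in C^2(\bR^2)$ with $|\nabla g(z)|+|\nabla^2g(z)|\leq C(1+|z|)$. It contains $b$ and $\s\otimes\s$. The linearization of $\av g$ with respect to $(m,Q)$, in the direction $(U,V)$, is
\begin{equation}
\label{def-L}
L_g[U,V](t,x,a)=\av{\partial_1g+\partial_2g}\,U(t,x)+\tfrac12\av{\partial_{11}g+\partial_{22}g}\,V(t,x,0)+\av{\partial_{12}g}\,V(t,x,a).
\end{equation}
Let $(U,V)$ be the centered Gaussian solution, with zero initial data, of
\begin{equation}
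\label{lin}
\begin{cases}
\partial_t^2U=\Delta U+\av{b'}\,U+\frac12\av{b''}\,V(\cdot,\cdot,0)+\se\,\dot W,\\[1mm]
V=\cT\,L_{\s\otimes\s}[U,V].
\end{cases}
\end{equation}
Here $U$ is a distribution and $V$ is a random field; they are constructed in Section \ref{sec-kin}. For $d=2$, the second equation reads $V=\frac1{4\pi}S\star\big(\av{(\s^2)'}U+\frac12\av{(\s^2)''}V\big)$. For $g\in\cO$ depending on one variable, and $\varphi$ bounded and measurable with compact support, we define
\begin{align*}
F_\e(t;g,\varphi)&=\int\varphi(x)\Big(g\big(u_\e(t,x)\big)-\av g(t,x)\Big)dx,\\
\cG(t;g,\varphi)&=\int\varphi(x)\Big(\av{g'}(t,x)\,U(t,x)+\tfrac12\av{g''}(t,x)\,V(t,x,0)\Big)dx.
\end{align*}
The usual spatial average corresponds to $g(z)=z$ and $\varphi=1_{B_1}$. Our main results are the following.

\begin{theorem}[Limiting covariance]
\label{cov-th}
Assume (H2). For any $t\in[0,T]$ and $p\geq2$, we have $\|F_\e(t;g,\varphi)\|_p\leq C\lambda$ and $\bE[F_\e(t;g,\varphi)]=o(\lambda)$. Moreover,
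\[
\lim_{\e\to0}\lambda^{-2}\,\bE\big[F_\e(t_1;g_1,\varphi_1)F_\e(t_2;g_2,\varphi_2)\big]=\bE\big[\cG(t_1;g_1,\varphi_1)\,\cG(t_2;g_2,\varphi_2)\big].
\]
\end{theorem}

\begin{theorem}[Functional Central Limit Theorem]
\label{FCLT}
Assume (H2). As $\e\to0$, the family $\lambda^{-1}F_\e(t;g,\varphi)$, indexed by $(t,g,\varphi)$, converges to $\cG(t;g,\varphi)$ in the sense of finite-dimensional distributions. For $g(z)=z$ and any $\varphi$, the process $\lambda^{-1}F_\e(\cdot;g,\varphi)$ has a continuous modification, which converges in distribution in $C[0,T]$.
\end{theorem}

For the last theorem, fix any sequence $(\varphi_j)_{j\geq1}$ of bounded measurable functions with compact support. Let $\cY=C[0,T]^{\mathbb N}$, and let $\Pi u\in\cY$ be the sequence of (the continuous versions of) the paths $t\mapsto\int\varphi_j(x)u(t,x)dx$.

\begin{theorem}[Large Deviation Principle]
\label{LDP}
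Assume (H1). The function
\[
I(y)=\inf\Big\{\tfrac12\|\eta\|_\cH^2\,;\ \Pi m^\eta=y\Big\},\qquad y\in\cY,
\]
has compact level sets, and for any Borel set $B\subset\cY$,
\[
-\inf_{B^\circ}I\leq\liminf_{\e\to0}\lambda^2\log\bP(\Pi u_\e\in B)\leq\limsup_{\e\to0}\lambda^2\log\bP(\Pi u_\e\in B)\leq-\inf_{\overline B}I.
\]
If the $\varphi_j$ separate locally integrable functions, then for any $\phi\in\{m^\eta;\eta\in\cH\}$,
\begin{equation}
\label{action}
I(\Pi\phi)=\frac12\int_0^T\int_{\bR^d}\frac{\big(\partial_t^2\phi-\Delta\phi-\av b\big)^2}{\se^2}\,dxdt.
\end{equation}
Here $0/0=0$, and the averages are computed in the unique state $(\phi,A)\in L^4_\loc$ with $A=\cA[\Sigma]$.
\end{theorem}

For example, for the hyperbolic Anderson model ($b=0$, $\s(z)=z$) in dimension two, the denominator in \eqref{action} is the solution of $\Sigma=\phi^2+\frac1{4\pi}S\star\Sigma$. The formal Freidlin-Wentzell action has $\phi^2$ in its place. We do not obtain a rate of convergence in Theorem \ref{FCLT}.

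\medskip

Two difficulties have to be overcome. The first is to linearize averages of $b(u_\e)$ with an error $o(\lambda)$, although $u_\e-m^0$ is of order one. Results of this kind are called Boltzmann-Gibbs principles, after \cite{BR}. The argument of \cite{BS} rests on a pointwise bound for the Malliavin derivative, whose constant depends on the covariance of the noise. We use instead It\^o's formula along the martingale $M^{t,x}$. The error terms in this formula are again averages of the solution, over spheres or discs, and this leads to a closed Gronwall inequality (Theorems \ref{key-bound} and \ref{key-lin}). As in \cite{DGr}, the Gaussian limit then comes from the martingale central limit theorem.

The second difficulty concerns large deviations, for which we follow the variational method of \cite{BDM}. We must show that the local statistics remain Gaussian under {\em every} adapted control of bounded cost. Such a control may concentrate, and its limit may be random. Moreover, it acts as a potential in $L^2$, which is the scaling-critical space when $d=3$. We combine the Strichartz inequality, a velocity averaging lemma in the spirit of \cite{GLPS}, and the weak convergence of exponential martingales (Proposition \ref{key-cpt}). The lower bound uses feedback controls which oscillate with the solution, much as for particle systems in \cite{KOV}.

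\medskip

Section \ref{sec-prelim} collects the deterministic tools and constructs the limiting objects. Sections \ref{sec-av} and \ref{sec-ctrl} contain the key estimates for the fluctuations and for the large deviations, respectively. The three theorems are proved in Section \ref{sec-main}. A computation with the wave kernel is deferred to the appendix.

\medskip

{\em Notation:} $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, $\|\nu\|$ is the total variation of a measure, and $\cF\psi(\xi)=\int e^{-i\xi\cdot x}\psi(x)dx$. Constants $C$ may depend on $T$, $p$ and the fixed data, but not on $\e$. We often write $u$ for $u_\e$.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Inequalities}

A {\em cone} is a set $\cC=\{(t,x);0\leq t\leq T,\ |x|\leq r_0-t\}$ with $r_0>T$, and $\cC_t$ is its part up to time $t$. The subscript ``loc'' means ``on every cone''. The values of $G\star H$ and $S\star H$ on $\cC_t$ depend only on the values of $H$ on $\cC_t$.

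For $d=3$, the Strichartz inequality \cite{Str,KT} states that $G\star$ is bounded from $L^{4/3}(\bR_+\times\bR^3)$ to $L^4(\bR_+\times\bR^3)$. For $d=2$, we apply it to $H(t,x_1,x_2)1_{\{|x_3|\leq T+1\}}$ and restrict the result to $|x_3|\leq1$. In both dimensions, we get
\begin{equation}
\label{Str}
\|G\star H\|_{L^4(\cC)}\leq C\|H\|_{L^{4/3}(\cC)}.
\end{equation}

\begin{lemma}
\label{lem-cpt}
The operator $G\star$ is compact from $L^2(\cC)$ to $L^4(\cC)$, and from $L^{4/3}(\cC)$ to $L^2(\cC)$.
\end{lemma}

\begin{proof}
We work on a bounded cylinder containing $\cC$. Since $\cF G_t(\xi)=\sin(t|\xi|)/|\xi|$, the image of the unit ball of $L^2$ is bounded in $L^\infty([0,T];H^1)$, and is uniformly Lipschitz in $t$ with values in $L^2$. It is therefore relatively compact in $L^2$ and bounded in $L^6$, hence relatively compact in $L^4$. Up to time reversal, the second operator is the adjoint of the first.
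\end{proof}

The next lemma replaces Gronwall's lemma in the presence of a potential in $L^2$.

\begin{lemma}
\label{lem-Gron}
Let $\kappa>0$ and $P\geq0$, with $\|P\|_{L^2(\cC)}\leq\kappa$. For $\phi\geq0$, let
\[
\cR\phi=G\star(P\phi)+\kappa\,(S\star\phi^2)^{1/2}.
\]
There is a monotone norm $\|\cdot\|_*$, equivalent to the norm of $L^4(\cC)$ with constants depending only on $(\kappa,T)$, such that $\|\cR\phi\|_*\leq\frac12\|\phi\|_*$. Consequently, if $\phi\in L^4(\cC_t)$ and $0\leq\phi\leq\phi_0+\cR\phi$ on $\cC_t$, then $\|\phi\|_{L^4(\cC_t)}\leq C_\kappa\|\phi_0\|_{L^4(\cC_t)}$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$. Cut $\cC$ into consecutive time slabs $D_1,D_2,\ldots$, of height at most $\delta$, with $\|P\|_{L^2(D_i)}\leq\delta$. At most $1+T/\delta+\kappa^2/\delta^2$ slabs are needed. Let $\phi_i=\phi1_{D_i}$. By \eqref{Str} and H\"older's inequality, $\|G\star(P\phi_i)\|_{L^4(\cC)}\leq C\delta\|\phi_i\|_{L^4}$. By Minkowski's inequality,
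\[
\|S\star\phi_i^2\|_{L^2(D_j)}\leq\delta^{1/2}\int\|\phi_i^2(s,\cdot)\|_{L^2}\,ds\leq\delta\|\phi_i\|_{L^4}^2.
\]
Hence $\|\cR\phi\|_{L^4(D_j)}\leq(C+\kappa)\delta^{1/2}\sum_{i\leq j}\|\phi_i\|_{L^4}$. We take $\|\phi\|_*=\sum_j2^{-j}\|\phi_j\|_{L^4}$ and $(C+\kappa)\delta^{1/2}\leq1/4$. The last statement follows by applying this to $\phi1_{\cC_t}$.
\end{proof}

Let $\alpha=(d-1)/2$. For a finite signed measure $\mu$ on $\bR^d$, we define the energy
\[
\cE(\mu)=\Big(\iint\big(1+|x-x'|^{-3\alpha/2}\big)|\mu|(dx)|\mu|(dx')\Big)^{1/2}\geq\|\mu\|.
\]
The Riesz kernel is non-negative definite, so $\cE$ satisfies Minkowski's inequality. Since $3\alpha/2<d-1$ and $\alpha\leq1$, we have
\begin{equation}
\label{en-S}
\cE(S_r)\leq Cr^{-3/4}\quad(0<r\leq T),\qquad\qquad\cE(\psi\,dx)\leq C\|\psi\|_{L^2},
\end{equation}
the latter for $\psi$ supported in a fixed ball.

Let $\cX=\bR^d\times\overline{B_1}$. For $\bx=(x,a)\in\cX$, we write $x_1=x$ and $x_2=x+\e a$. If $\nu$ is a signed measure on $\cX$, then $\nu^i$ is its image under $\bx\mapsto x_i$, and $\cE_\e(\nu)=\max_i\cE(|\nu|^i)$. We denote by $x+\nu$ the translate of $\nu$ in the first variable. A measure $\mu$ on $\bR^d$ is identified with $\mu\otimes\delta_0$, and a function $\varphi$ with $\varphi\,dx$.

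\subsection{Properties of $G$}

For a signed measure $\mu$ on $\bR^d$, let $(\sG_t\mu)(s,\cdot)=1_{\{s<t\}}\,G_{t-s}*\mu$.

\begin{lemma}
\label{lem-GG}
(i) For $\tau,\tau'\in(0,T]$, we have $(G_\tau*G_{\tau'}*f_\e)(x)\leq C(|x|+|\tau-\tau'|)^{-\alpha}$.

(ii) We have $\|\sG_t\mu\|_\cH\leq C\cE(\mu)$. If $t_n\to t$ and $\mu_n\to\mu$ weakly, and these measures have bounded energies and a common compact support, then $\sG_{t_n}\mu_n\to\sG_t\mu$ in $\cH$.
\end{lemma}

\begin{proof}
(i) We use the identity $G_\tau*G_{\tau'}=\frac12\int_{|\tau-\tau'|}^{\tau+\tau'}G_r\,dr$ from \cite{BS}. It holds also for $d=3$, since both sides have Fourier transform $\sin(\tau|\xi|)\sin(\tau'|\xi|)/|\xi|^2$. If $d=3$, this measure has density $(8\pi|x|)^{-1}$ on $\{|\tau-\tau'|<|x|<\tau+\tau'\}$. If $d=2$, we use $G_r(x)\leq r^{-1/2}(r-|x|)^{-1/2}$ for $r>|x|\vee|\tau-\tau'|$. This proves the bound without $f_\e$. The convolution with $f_\e$ preserves it if $|x|+|\tau-\tau'|\geq2\e$, and is otherwise at most $C\e^{-d}\int_{|z|\leq3\e}|z|^{-\alpha}dz\leq C\e^{-\alpha}$.

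(ii) The function $k_t=\int_0^tG_\tau*G_\tau\,d\tau$ is continuous away from $0$ and bounded by $C|x|^{-\alpha}$. We have $\|\rho_\e*\sG_t\mu\|_\cH^2=\iint(k_t*f_\e)(x-x')\mu(dx)\mu(dx')$. By (i) and dominated convergence, it follows that $\sG_t\mu\in\cH$ and
\[
\|\sG_t\mu\|_\cH^2=\iint k_t(x-x')\mu(dx)\mu(dx')\leq C\cE(\mu)^2.
\]
We apply this identity to $\mu_n-\mu$, with a continuous cutoff at $|x-x'|\approx\delta$. The part near the diagonal is at most $C\delta^{\alpha/2}$, and the rest tends to $0$ by weak convergence. Hence $\|\sG_{t_n}(\mu_n-\mu)\|_\cH\leq\|\sG_T(\mu_n-\mu)\|_\cH\to0$. Finally, $t\mapsto\sG_t\mu$ is continuous, because translations are continuous in $L^2$.
\end{proof}

If $\varphi$ is bounded with compact support, then so is $\sG_t\varphi$. By Plancherel's theorem and interpolation,
\begin{equation}
\label{G-incr}
\sup_s\|(\sG_t\varphi-\sG_{t'}\varphi)(s,\cdot)\|_{L^2}\leq C|t-t'|,\qquad\|\sG_t\varphi-\sG_{t'}\varphi\|_{L^4}\leq C|t-t'|^{1/2}.
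\end{equation}
Since $\int\varphi\,(G\star H)(t,\cdot)\,dx=\iint H\,\sG_t\varphi$, the second bound shows that
\begin{equation}
\label{Pi-cont}
H_n\to H\ \mbox{ weakly in }L^{4/3}_\loc\quad\Longrightarrow\quad\Pi(G\star H_n)\to\Pi(G\star H)\ \mbox{ in }\cY.
\end{equation}

The brackets of the martingales \eqref{def-M} involve the following measures on $\cX$:
\[
\Lambda^\e_{\tau,a}(\Phi)=\lambda^2\iint\Phi\Big(y,a+\frac{y'-y}{\e}\Big)f_\e(y'+\e a-y)\,G_\tau(dy)G_\tau(dy').
\]
We define $\cT^\e$ by \eqref{def-T}, with $\Lambda^\e$ in place of $\Lambda$. If $d=3$, every function on $\cX$ is called {\em admissible}, and we set $\ell_\e=\delta_0$. If $d=2$, a function is admissible when it does not depend on the second variable, and we set $\ell_\e(dr)=\lambda^2r^{-1}1_{(\e,1)}(r)dr$. In both cases, $\ell_\e$ is a probability measure which converges weakly to $\delta_0$.

\begin{lemma}
\label{lem-Lambda}
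Let $0<\tau\leq T$ and $|a|\leq1$.

(i) There is a measure $\pi_\tau$ on $\overline{B_\tau}$, depending on $\e$ but not on $a$, with $\|\pi_\tau\|\leq C$ and $\cE(\pi_\tau)\leq C\tau^{-3/4}$, which dominates $G_\tau$, $(\Lambda^\e_{\tau,a})^1$ and $-\e a+(\Lambda^\e_{\tau,a})^2$.

(ii) If $\Phi(y,h)$ is admissible, bounded by $1$, and $1$-Lipschitz in $h$, then
\begin{equation}
\label{Lam-TV}
\Big|\Lambda^\e_{\tau,a}(\Phi)-\int_{[0,\tau)}\Lambda_{\tau-r,a}(\Phi)\,\ell_\e(dr)\Big|\leq C\lambda^{3/2}\tau^{-3/4}.
\end{equation}
If $\Phi$ is also $1$-Lipschitz in $y$, then
\begin{equation}
\label{Lam-Lip}
\big|\Lambda^\e_{\tau,a}(\Phi)-\Lambda_{\tau,a}(\Phi)\big|\leq C\lambda^{3/2}\tau^{-3/4}.
\end{equation}
\end{lemma}

The proof is given in Appendix \ref{app}. Note also that the first marginal of $\Lambda_{\tau,a}$ is at most $CS_\tau$. The next result is a form of velocity averaging.

\begin{lemma}
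\label{lem-vel}
Let $\e_n\to0$, let $H_n\to H$ weakly in $L^2_\loc$, and let $\chi(h)$ be admissible and Lipschitz. Then, for $|a|\leq1$, we have $\cT^{\e_n}(H_n\chi)(\cdot,\cdot,a)\to\cT(H\chi)(\cdot,\cdot,a)$ strongly in $L^2_\loc$.
\end{lemma}

\begin{proof}
We may assume that $H_n$ and $H$ vanish outside a cone. We have $\cT(H\chi)(\cdot,\cdot,a)=k*H$ for $t\leq T$, where $k$ is the image of $c(\theta)1_{[0,T]}(\tau)d\tau S_1(d\theta)$ under $(\tau,\theta)\mapsto(\tau,-\tau\theta)$, for a bounded function $c$. Integrating in $\tau$, we get
\[
|\cF k(\xi_0,\xi)|\leq C\int\min\big(1,|\xi_0-\theta\cdot\xi|^{-1}\big)S_1(d\theta)\longrightarrow0\qquad\mbox{as }|(\xi_0,\xi)|\to\infty.
\]
The functions $\cF(H_n-H)$ are bounded in $L^2\cap L^\infty$ and tend to $0$ pointwise. Hence $k*H_n\to k*H$ in $L^2(\bR^{1+d})$, and the limit is unchanged by a further convolution in time with $\ell_{\e_n}$. By \eqref{Lam-TV}, the kernel associated with $\cT^{\e}$ differs from $\ell_\e*k$, on $[0,T]\times\bR^d$, by a measure of total variation $O(\lambda^{3/2})$.
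\end{proof}

\subsection{The kinetic system}
\label{sec-kin}

Let $d=3$ and $\Psi=f\Sigma(s,y,\cdot)$. Then $\cF\Psi\geq0$, and one-dimensional Fourier inversion gives
\begin{equation}
\label{slice}
\int_{\theta^\perp}\Psi(a+z)dz=\frac1\pi\int_0^\infty\cos(k\,\theta\cdot a)\,\cF\Psi(k\theta)\,dk.
\end{equation}
Using polar coordinates, we deduce that the covariance associated with $\cA[\Sigma]$ is $\cT\Sigma$. For $d=2$, this is immediate. In particular,
\begin{equation}
\label{A-bound}
\|\cA[\Sigma]\|^2=(\cT\Sigma)(\cdot,\cdot,0)\leq C\,S\star\Sigma(\cdot,\cdot,0).
\end{equation}

\begin{lemma}
\label{lem-Lip}
Assume (H1). Consider two fields of states $(m,A)$ and $(m',A')$, and let $\sd=(|m-m'|^2+\|A-A'\|^2)^{1/2}$. With primes referring to the second field,
\[
|\av b-\av b'|+|\se-\se'|\leq C\sd,\qquad\qquad\|\cA[\Sigma]-\cA[\Sigma']\|\leq C(S\star\sd^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
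We realize all the Gaussian fields on one probability space, as
\[
\zeta(a)=m+AZ\quad(d=2),\qquad\zeta(a)=m+\int A(\xi)\big(\cos(\xi\cdot a)Z_1(d\xi)+\sin(\xi\cdot a)Z_2(d\xi)\big)\quad(d=3),
\]
where $Z$ is standard normal and $Z_1,Z_2$ are independent white noises. The pair $(\zeta,\zeta')$ is stationary, and $\|\zeta(a)-\zeta'(a)\|_2=\sd$. This gives the bound for $\av b$. Next,
\[
\cF(f\Sigma)(\xi)=\Big\|\int\rho(a)e^{-i\xi\cdot a}\s(\zeta(a))da\Big\|_2^2.
\]
Taking $\xi=0$ gives the bound for $\se$. In both dimensions, $\cA[\Sigma]$ is therefore, pointwise, an $L^2$ norm of an expression which is linear in $\s(\zeta)$. By the triangle inequality, $|\cA[\Sigma]-\cA[\Sigma']|\leq\cA[\Sigma'']$, where $\Sigma''(a)=\bE[Y(0)Y(a)]$ and $Y=\s(\zeta)-\s(\zeta')$. Since $\Sigma''(0)\leq C\sd^2$, we conclude by \eqref{A-bound}.
\end{proof}

We recall the Gaussian interpolation formula. If $Z_r$ is a Gaussian vector, possibly degenerate, whose mean $\mu(r)$ and covariance $c(r)$ are $C^1$ in $r$, then for $g\in\cO$,
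\begin{equation}
\label{interp}
\frac{d}{dr}\bE[g(Z_r)]=\sum_i\mu_i'(r)\,\bE[\partial_ig(Z_r)]+\frac12\sum_{i,j}c_{ij}'(r)\,\bE[\partial_{ij}g(Z_r)].
\end{equation}

\begin{proposition}
\label{prop-kin}
Assume (H1).

(i) For any $\eta\in\cH$, system \eqref{kin} has a unique solution in $L^4_\loc$. The same is true if $\se\eta$ is replaced by $\chi(\se)\eta$ with $\chi$ Lipschitz, and for the equation $A=\cA[\Sigma]$ alone with $m\in L^4_\loc$ given.

(ii) If $\eta_n\to\eta$ weakly in $\cH$, then $\Pi m^{\eta_n}\to\Pi m^\eta$.

(iii) Under (H2) and for $\eta=0$, the functions $m$, $Q$ and $\av g$, $g\in\cO$, are bounded, continuous, and Lipschitz in $(x,a)$ uniformly in $t\leq T$.
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lem-Lip}, the right side of \eqref{kin} maps two fields at distance $\sd$ to two fields at distance at most $\cR\sd$, with $P=C(1+|\eta|)$. It maps the zero field into $L^4_\loc$. By Lemma \ref{lem-Gron}, it is a contraction on each cone. The two variants are treated in the same way.

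(ii) The distance between the two solutions satisfies $\sd_n\leq|G\star(\se^\eta(\eta_n-\eta))|+\cR\sd_n$, with $P=C(1+|\eta_n|)$. We approximate $\se^\eta$ in $L^4(\cC)$ by bounded functions. By \eqref{Str} and Lemma \ref{lem-cpt}, the first term tends to $0$ in $L^4(\cC)$. By Lemma \ref{lem-Gron}, so does $\sd_n$. Hence the forcing terms converge weakly in $L^{4/3}_\loc$, and \eqref{Pi-cont} applies.

(iii) For $\eta=0$, the distances between successive Picard iterates, started from $(w,0)$, satisfy $\sup_x\sd_{k+1}^2(t,x)\leq C\int_0^t\sup_x\sd_k^2(s,x)ds$. So the iterates converge uniformly, and $m,Q$ are bounded and continuous. Comparing the solution with its translates and using Gronwall's lemma, we see that it is Lipschitz in $x$. If $d=3$, let $D(t)=\sup_{x,a}|Q(t,x,a+a')-Q(t,x,a)|$. By \eqref{interp}, the corresponding increment of $\Sigma$ is at most $CD(t)$. Since $Q=\cT\Sigma$ and $f$ is Lipschitz with compact support, $D(t)\leq C|a'|+C\int_0^tD(s)ds$. Hence $Q$ is Lipschitz in $a$. The statement for $\av g$ follows from \eqref{interp}.
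\end{proof}

We now assume (H2) and construct the solution of \eqref{lin} through its Wiener kernels. We write $U=G\star(\se\dot W)+B$, and look for bounded continuous $\cH$-valued functions $\mathsf B(t,x)$ and $\mathsf V(t,x,a)$ which represent $B$ and $V$. For $g\in\cO$ and a signed measure $\nu$ on $\cX$ with $\cE(|\nu|^1)<\infty$, let
\[
\sL_t(g,\nu)=\sG_t\big[(\av{\partial_1g+\partial_2g}(t,\cdot)\,\nu)^1\big]+\int L_g[\mathsf B,\mathsf V](t,\bx)\,\nu(d\bx)\ \in\cH.
\]
For $s<t$, let
\[
\mathsf b(t,s,x)=\sL_s(b,x+G_{t-s}),\qquad\mathsf q(t,s,x,a)=\sL_s(\s\otimes\s,x+\Lambda_{t-s,a}).
\]
The mild form of \eqref{lin} is
\begin{equation}
\label{lin-mild}
\mathsf B(t,x)=\int_0^t\mathsf b(t,s,x)ds,\qquad\mathsf V(t,x,a)=\int_0^t\mathsf q(t,s,x,a)ds.
\end{equation}
By Lemma \ref{lem-GG}(ii) and \eqref{en-S}, the terms of $\mathsf b$ and $\mathsf q$ containing $\sG_s$ are continuous on $\{s<t\}$ and bounded by $C(t-s)^{-3/4}$. The other terms are integrals of the unknowns against measures of bounded mass. So \eqref{lin-mild} is a linear Volterra system, and Picard iteration gives a unique bounded continuous solution. This solution is admissible, and $\mathsf b,\mathsf q$ are continuous on $\{s<t\}$, with
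\begin{equation}
\label{bq}
\|\mathsf b(t,s,x)\|_\cH+\|\mathsf q(t,s,x,a)\|_\cH\leq C(t-s)^{-3/4}.
\end{equation}
With $N(\psi)=\iint\psi\,\se\,dW$, we define $B=N(\mathsf B)$ and $V=N(\mathsf V)$. Then
\begin{equation}
\label{def-cG}
\cG(t;g,\varphi)=N\big(\sL_t(g,\varphi)\big).
\end{equation}

\subsection{Stochastic calculus}

We use jointly measurable versions of the martingales $M^{t,x}$. For $\bx\in\cX$, we write $\bu(t,\bx)=(u(t,x_1),u(t,x_2))$.

\medskip

$\bullet$ {\bf Brackets and moments.} From \eqref{def-M}, we have $d[M^{t,x},M^{t,x+\e a}]_s=q(t,s,x,a)ds$, where
\begin{equation}
\label{def-q}
q(t,s,x,a)=\int(\s\otimes\s)\big(\bu(s,x+y,h)\big)\,\Lambda^\e_{t-s,a}(dy,dh).
\end{equation}
By Lemma \ref{lem-Lambda}(i),
\begin{equation}
\label{q-bound}
q(t,s,x,0)\leq C\int\big(1+u^2(s,x+y)\big)\pi_{t-s}(dy).
\end{equation}
The Burkholder-Davis-Gundy (BDG) inequality and Gronwall's lemma now give
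\begin{equation}
\label{mom}
\sup_\e\ \sup_{t\leq T,\,x\in\bR^d}\|u_\e(t,x)\|_p<\infty\qquad\mbox{for all }p\geq2.
\end{equation}

$\bullet$ {\bf The effective noise.} For $\psi\in\cH$, let $N_\e(\psi)=\iint\rho_\e*(\psi\,\s(u))\,dW$, where the convolution is in space. By the BDG, Young and Minkowski inequalities, and by the stochastic Fubini theorem,
\begin{equation}
\label{N-bound}
\|N_\e(\psi)\|_p\leq C\|\psi\|_\cH,\qquad\qquad\int M_t^{t,x}\mu(dx)=\lambda N_\e(\sG_t\mu)\quad\mbox{if }\cE(\mu)<\infty.
\end{equation}

$\bullet$ {\bf Martingale central limit theorem.} Let $M^n$ be continuous $\bR^k$-valued martingales starting at $0$. If the matrix $[M^n]_s$ converges in probability to a deterministic matrix $c$, then $M^n_s$ converges in law to the centered normal distribution with covariance $c$. This follows from the Cram\'er-Wold device and the Dambis-Dubins-Schwarz theorem.

\section{Estimates on Averages of the Solution}
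\label{sec-av}

In this section, we assume (H2), and $m,Q,\av g$ refer to the solution of \eqref{kin} with $\eta=0$. We extend the definition of $F_\e$ to all $g\in\cO$ and all finite signed measures $\nu$ on $\cX$:
\[
F_\e(t;g,\nu)=\int\Big(g\big(\bu(t,\bx)\big)-\av g(t,\bx)\Big)\nu(d\bx).
\]
For $s<t$, let $\bar q(t,s,x,a)=\int\Sigma(s,x+y,h)\Lambda_{t-s,a}(dy,dh)$, so that $Q=\int_0^t\bar q\,ds$. The errors in the drift and in the bracket are
\begin{equation}
\label{def-beta}
\beta(t,s,x)=F_\e(s;b,x+G_{t-s}),\qquad\gamma(t,s,x,a)=(q-\bar q)(t,s,x,a).
\end{equation}
The function $\Sigma(s,\cdot,\cdot)$ is admissible and Lipschitz. By \eqref{Lam-Lip},
\begin{equation}
\label{gamma-F}
\big|\gamma(t,s,x,a)-F_\e(s;\s\otimes\s,x+\Lambda^\e_{t-s,a})\big|\leq C\lambda^{3/2}(t-s)^{-3/4}.
\end{equation}
We interpolate between $m(t,x)$ and $u(t,x)$ by the semimartingale
\[
X_s^{t,x}=m(t,x)+\int_0^s\beta(t,r,x)dr+M_s^{t,x},\qquad0\leq s\leq t,
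\]
and write $\bX_s^{t,\bx}=(X_s^{t,x_1},X_s^{t,x_2})$. By \eqref{mild} and \eqref{kin}, $X_t^{t,x}=u(t,x)$. By \eqref{mom}, the variables $X$, $\beta$ and $\gamma$ are uniformly bounded in every $L^p(\Omega)$.

\begin{lemma}
\label{lem-mart}
For any predictable field $H_r(\bx)$, any $s\leq t$, $p\geq2$ and $i\in\{1,2\}$,
\[
\Big\|\int\Big(\int_0^sH_r(\bx)\,dM_r^{t,x_i}\Big)\nu(d\bx)\Big\|_p\leq C\lambda\,\cE_\e(\nu)\sup_{r,\bx}\|H_r(\bx)\|_{2p}.
\]
\end{lemma}

\begin{proof}
By the stochastic Fubini theorem, the integral is a martingale in $s$, with bracket
\begin{multline}
\label{bracket}
\lambda^2\int_0^sdr\iint\nu(d\bx)\nu(d\bx')\iint G_{t-r}(dy)G_{t-r}(dy')\,f_\e(x_i+y-x_i'-y')\\
\times H_r(\bx)H_r(\bx')\,\s\big(u(r,x_i+y)\big)\,\s\big(u(r,x_i'+y')\big).
\end{multline}
By \eqref{mom} and Lemma \ref{lem-GG}(i), its $L^{p/2}$ norm is at most $C\lambda^2\cE_\e(\nu)^2\sup\|H\|_{2p}^2$. We conclude by the BDG inequality.
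\end{proof}

The derivatives of $\s\otimes\s$ are unbounded. A direct use of H\"older's inequality would therefore raise the exponent $p$ at each step of a Gronwall argument. The next lemma moves this loss to a term of order $\lambda$.

\begin{lemma}
\label{lem-weight}
For any random field $R(\bx)$, any $s\leq t$ and $p\geq2$,
\[
\Big\|\int\big(1+|\bX_s^{t,\bx}|\big)|R(\bx)|\,|\nu|(d\bx)\Big\|_p\leq C\|\nu\|\sup_{\bx}\|R(\bx)\|_p+C\lambda\,\cE_\e(\nu)\sup_{\bx}\|R(\bx)\|_{2p},
\]
where the suprema are taken over the support of $\nu$.
\end{lemma}

\begin{proof}
Let $\Xi(t,r,x)=\int(1+u^2(r,x+y))\pi_{t-r}(dy)$. By the Cauchy-Schwarz inequality and \eqref{q-bound}, $\beta^2(t,r,x)+q(t,r,x,0)\leq C\,\Xi(t,r,x)$. We apply It\^o's formula to $e^{-s}X_s^2$ and use $2X\beta-X^2\leq\beta^2$. For some constant $c_0$, we obtain
\[
1+(X_s^{t,x})^2\leq c_0\Big(1+\int_0^t\Xi(t,r,x)dr\Big)+2\int_0^se^{s-r}X_r^{t,x}dM_r^{t,x}.
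\]
Let $c_1$ be a bound for $\|\pi_\tau\|$, and let $k(r)=c_0e^{c_0c_1r}$, so that $k(t)=c_0(1+c_1\int_0^tk(r)dr)$. Define
\[
D_0(t)=\int_0^t\sup_x\big\|\big(\Xi(t,r,x)-c_1k(r)\big)_+\big\|_{2p}\,dr.
\]
By Lemma \ref{lem-mart}, for any positive measure $\mu$ on $\bR^d$,
\begin{equation}
\label{one-sided}
\Big\|\Big(\int\big(1+(X_s^{t,x})^2\big)\mu(dx)-\|\mu\|k(t)\Big)_+\Big\|_{2p}\leq C\lambda\cE(\mu)+c_0\|\mu\|D_0(t).
\end{equation}
We use this with both times equal to $r$ and with $\mu=x+\pi_{t-r}$. It gives
\[
D_0(t)\leq C\int_0^t\big(\lambda(t-r)^{-3/4}+D_0(r)\big)dr.
\]
Since $D_0$ is bounded, Gronwall's lemma yields $D_0\leq C\lambda$.

By homogeneity, we may assume that $\|\nu\|=1$. Applying \eqref{one-sided} to $|\nu|^1$ and $|\nu|^2$, we get
\[
1\leq\int\big(1+|\bX_s^{t,\bx}|\big)^2|\nu|(d\bx)\leq C+Z,\qquad\mbox{with }Z\geq0,\quad\|Z\|_{2p}\leq C\lambda\cE_\e(\nu).
\]
Hence, the integral in the statement is at most $(C+Z)(\int R^2d|\nu|)^{1/2}$. The conclusion follows from the inequalities of H\"older and Minkowski.
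\end{proof}

We now derive the basic identity. Fix $g\in\cO$, $t$ and $\bx=(x,a)$. Let $\bar{\mathbf q}_s$ be the $2\times2$ matrix with diagonal entries $\bar q(t,s,x,0)$ and off-diagonal entries $\bar q(t,s,x,a)$. It is continuous in $s$ and non-negative definite; for $d=3$, this follows from \eqref{slice}. Let
\[
\Gamma(s,z)=\bE[g(z+Z_s)],\qquad\mbox{where $Z_s$ is centered Gaussian with covariance }\int_s^t\bar{\mathbf q}_r\,dr.
\]
For $\iota\in\{1,2,11,22,12\}$, we set $\Gamma_\iota(s,\bx)=(\partial_\iota\Gamma)(s,\bX_s^{t,\bx})$. Then $|\Gamma_\iota(s,\bx)|\leq C(1+|\bX_s^{t,\bx}|)$. For $i=1,2$, we also set
\begin{equation}
\label{def-R}
R_i=\beta(t,s,x_i),\qquad R_{ii}=\tfrac12\gamma(t,s,x_i,0),\qquad R_{12}=\gamma(t,s,x,a).
\end{equation}

\begin{lemma}
\label{lem-Ito}
With a remainder which is $O(\e)$ in every $L^p(\Omega)$, uniformly in $(t,\bx)$,
\[
g\big(\bu(t,\bx)\big)-\av g(t,\bx)=\sum_{i=1}^2\int_0^t\Gamma_i(s,\bx)\,dM_s^{t,x_i}+\sum_\iota\int_0^t\Gamma_\iota(s,\bx)R_\iota(s,\bx)\,ds+O(\e).
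\]
\end{lemma}

\begin{proof}
By \eqref{interp}, $\Gamma$ is of class $C^{1,2}$, and $\partial_s\Gamma+\frac12\sum_{i,j}(\bar{\mathbf q}_s)_{ij}\partial_{ij}\Gamma=0$. Moreover, $\Gamma(t,\cdot)=g$, and $\Gamma(0,z)=\av g(t,\bx)$ at $z=(m(t,x),m(t,x))$. It\^o's formula for $\Gamma(s,\bX_s^{t,\bx})$ gives the identity, with the remainder
\[
\Gamma(0,\bX_0^{t,\bx})-\av g(t,\bx)+\frac12\int_0^t\Gamma_{22}(s,\bx)\big(\bar q(t,s,x_2,0)-\bar q(t,s,x_1,0)\big)ds.
\]
This is $O(\e)$, because $m$ and $\bar q$ are Lipschitz in $x$.
\end{proof}

\begin{theorem}
\label{key-bound}
For any $g\in\cO$, $p\geq2$ and $s<t\leq T$,
\[
\|F_\e(t;g,\nu)\|_p\leq C\lambda\,\cE_\e(\nu),\qquad\|\beta(t,s,x)\|_p+\|\gamma(t,s,x,a)\|_p\leq C\lambda(t-s)^{-3/4}.
\]
\end{theorem}

\begin{proof}
Let $\Delta(t,s)=\sup_{(x,a)\in\cX}\big(\|\beta(t,s,x)\|_p+\|\gamma(t,s,x,a)\|_p\big)$ and $D(t)=\int_0^t\Delta(t,s)ds$. We integrate the identity of Lemma \ref{lem-Ito} against $\nu$, and apply Lemmas \ref{lem-mart} and \ref{lem-weight}. Since $\e\leq\lambda^2\leq\lambda$,
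\begin{equation}
\label{F-D}
\|F_\e(t;g,\nu)\|_p\leq C\lambda\,\cE_\e(\nu)+C\|\nu\|D(t).
\end{equation}
We insert this bound in \eqref{def-beta} and \eqref{gamma-F}. By Lemma \ref{lem-Lambda}(i),
\begin{equation}
\label{Delta-D}
\Delta(t,s)\leq C\lambda(t-s)^{-3/4}+CD(s).
\end{equation}
Integration in $s$ and Gronwall's lemma give $D\leq C\lambda$. Both claims now follow from \eqref{F-D} and \eqref{Delta-D}.
\end{proof}

To identify the term of order $\lambda$, we will replace $\Gamma_\iota$ by its asymptotic mean. Let
\[
Y_\iota(s,\bx)=\Gamma_\iota(s,\bx)-\av{\partial_\iota g}(t,\bx).
\]

\begin{lemma}
\label{lem-decor}
Fix $0<s<t$ and $\delta>0$, and let $H=1$ or $H=\s\otimes\s$. Then
\[
\bE\big[Y_\iota(s,\bx)\,Y_\iota(s,\bx')\,H\big(\bu(s,\mathbf y)\big)\big]\longrightarrow0\qquad\mbox{as }\e\to0,
\]
uniformly for $\bx,\bx',\mathbf y$ in a compact subset of $\cX$ with $|x-x'|\geq\delta$.
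\end{lemma}

\begin{proof}
It suffices to consider sequences along which $\e\to0$ and the three points converge. Consider the pairs $\bX_s^{t,\bx}$, $\bX_s^{t,\bx'}$ and $\bX_s^{s,\mathbf y}=\bu(s,\mathbf y)$. By Theorem \ref{key-bound}, the integrals of $\beta$ tend to $0$, and the brackets within each pair have deterministic limits. By Lemma \ref{lem-GG}(i), the brackets between different pairs are $O(\lambda^2)$ in $L^1(\Omega)$, because $|x-x'|\geq\delta$ and $t-s>0$.

By the martingale central limit theorem, the three pairs converge jointly to independent Gaussian vectors. The first one has mean $(m(t,x),m(t,x))$ and covariance $\int_0^s\bar{\mathbf q}_r\,dr$, evaluated at the limit point. Under this law, $\partial_\iota\Gamma(s,\cdot)$ has mean $\av{\partial_\iota g}(t,\bx)$. The function $\partial_\iota\Gamma(s,z)$ is jointly continuous in $(\bx,z)$. So the limit of $Y_\iota(s,\bx)$ is centered, and is independent of the limits of the other two factors. The product is uniformly integrable, by \eqref{mom}.
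\end{proof}

Let $\e_n\to0$. We write $\nu_n\rightsquigarrow\nu$ if these signed measures on $\cX$ have a common compact support, $\sup_n\cE_{\e_n}(\nu_n)+\cE(|\nu|^1)<\infty$, and $\nu_n(\Phi)\to\nu(\Phi)$ for every continuous admissible $\Phi$. The following theorem is our Boltzmann-Gibbs principle.

\begin{theorem}
\label{key-lin}
If $\nu_n\rightsquigarrow\nu$ and $g\in\cO$, then for any $t\in[0,T]$,
\[
\mathcal D_n:=\lambda^{-1}F_{\e_n}(t;g,\nu_n)-N_{\e_n}\big(\sL_t(g,\nu)\big)\longrightarrow0\qquad\mbox{in }L^2(\Omega).
\]
\end{theorem}

\begin{proof}
We write $\e=\e_n$. Let $\beta^\sharp=\lambda^{-1}\beta-N_\e(\mathsf b)$ and $\gamma^\sharp=\lambda^{-1}\gamma-N_\e(\mathsf q)$. By Theorem \ref{key-bound}, \eqref{bq} and \eqref{N-bound}, both are bounded by $C(t-s)^{-3/4}$ in every $L^p(\Omega)$. Define
\[
\Delta^\sharp(t,s)=\sup_{r>0}\ \limsup_{n\to\infty}\sup_{|x|\leq r,\,|a|\leq1}\big(\|\beta^\sharp(t,s,x)\|_2+\|\gamma^\sharp(t,s,x,a)\|_2\big),\qquad D^\sharp(t)=\int_0^t\Delta^\sharp(t,s)ds.
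\]

{\em Step 1.} We show that, along any subsequence for which $\nu_n\rightsquigarrow\nu$,
\begin{equation}
\label{step1}
\limsup_n\|\mathcal D_n\|_2\leq C\sup_n\|\nu_n\|\,D^\sharp(t),
\end{equation}
where $C$ does not depend on the measures. Define $\mathsf R_\iota(s,\bx)\in\cH$ by \eqref{def-R}, with $(\mathsf b,\mathsf q)$ in place of $(\beta,\gamma)$. By Lemma \ref{lem-Ito}, $\lambda^{-1}F_\e(t;g,\nu_n)=T_1+\dots+T_5+O(\e/\lambda)$, where
\begin{align*}
T_1&=\lambda^{-1}\sum_i\int\av{\partial_ig}(t,\bx)\,M_t^{t,x_i}\,\nu_n(d\bx),\\
T_2&=\sum_\iota\int\av{\partial_\iota g}(t,\bx)\,N_\e\Big(\int_0^t\mathsf R_\iota(s,\bx)ds\Big)\nu_n(d\bx),\\
T_3&=\lambda^{-1}\sum_i\int\Big(\int_0^tY_i(s,\bx)\,dM_s^{t,x_i}\Big)\nu_n(d\bx),\\
T_4&=\sum_\iota\int_0^t\int Y_\iota\,N_\e(\mathsf R_\iota)\,d\nu_n\,ds,\\
T_5&=\sum_\iota\int_0^t\int\Gamma_\iota\,\big(\lambda^{-1}R_\iota-N_\e(\mathsf R_\iota)\big)\,d\nu_n\,ds.
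\end{align*}

By \eqref{N-bound}, $T_1=N_\e(\sG_t\mu_n)$, with $\mu_n=\sum_i(\av{\partial_ig}\nu_n)^i$. These measures have bounded energies and converge weakly to $(\av{\partial_1g+\partial_2g}\nu)^1$, so Lemma \ref{lem-GG}(ii) applies. By \eqref{lin-mild}, the time integrals in $T_2$ are $\mathsf B(t,x_i)$, $\frac12\mathsf V(t,x_i,0)$ and $\mathsf V(t,x,a)$. The functions $\mathsf B$, $\mathsf V$ and $\av{\partial_\iota g}$ are continuous and admissible. Hence $T_1+T_2=N_\e(\psi_n)$, where $\psi_n\to\sL_t(g,\nu)$ in $\cH$.

For each term of $T_3$, the second moment is $\lambda^{-2}$ times the expectation of \eqref{bracket}, with $H=Y_i$. By Lemma \ref{lem-GG}(i), the region $|x-x'|<\delta$ contributes at most $C(\delta+2\e)^{\alpha/2}\cE_\e(\nu_n)^2$. In \eqref{bracket}, the two points at which $\s(u)$ is evaluated are within distance $\e$. So the contribution of the region $|x-x'|\geq\delta$ tends to $0$, by Lemma \ref{lem-decor} and dominated convergence in time. Letting $\delta\to0$, we get $\|T_3\|_2\to0$.

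For $T_4$, fix $s$ and a continuous function $\chi$ on $\cX$. The set $\{|x-x'|<\delta\}$ has measure $O(\delta^{3\alpha/2})$ under $|\nu_n|\otimes|\nu_n|$. Hence Lemma \ref{lem-decor} shows that $\int\chi Y_\iota\,d\nu_n\to0$ in $L^2(\Omega)$. The convergence holds also in $L^4(\Omega)$, since all moments are bounded. On a compact set, the continuous function $\mathsf R_\iota(s,\cdot)$ can be approximated uniformly, for all large $n$, by a finite sum $\sum_j\chi_j(\bx)\psi_j$ with fixed $\psi_j\in\cH$. By H\"older's inequality and \eqref{N-bound}, the inner integral of $T_4$ tends to $0$ in $L^2(\Omega)$. By \eqref{bq} and dominated convergence, $\|T_4\|_2\to0$.

Finally, we apply Lemma \ref{lem-weight} with $p=2$ to the inner integral of $T_5$. The second term of that lemma is $O(\lambda(t-s)^{-3/4})$. The reverse Fatou lemma then gives $\limsup_n\|T_5\|_2\leq C\sup_n\|\nu_n\|D^\sharp(t)$. This proves \eqref{step1}.

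\medskip

{\em Step 2.} We show that $D^\sharp=0$. Fix $s<t$ and $r>0$. Choose a subsequence, and points $(x_n,a_n)\to(x,a)$, along which the upper limit in the definition of $\Delta^\sharp(t,s)$ is attained. By Lemma \ref{lem-Lambda},
\[
x_n+G_{t-s}\rightsquigarrow x+G_{t-s},\qquad\qquad x_n+\Lambda^{\e_n}_{t-s,a_n}\rightsquigarrow x+\Lambda_{t-s,a},
\]
and the masses of these measures are bounded independently of $t-s$. We apply \eqref{step1} at time $s$ to \eqref{def-beta} and \eqref{gamma-F}. The error in \eqref{gamma-F} is $o(\lambda)$, and $\mathsf b,\mathsf q$ are continuous. We obtain $\Delta^\sharp(t,s)\leq CD^\sharp(s)$. Thus $D^\sharp(t)\leq C\int_0^tD^\sharp(s)ds$. As $D^\sharp$ is bounded, it vanishes, and \eqref{step1} gives the theorem.
\end{proof}

\section{Estimates on the Controlled Equation}
\label{sec-ctrl}

In this section, we assume only (H1). We consider a white noise $W$ on an arbitrary filtered probability space, and a predictable control $v$ with $\|v\|_\cH\leq\kappa$ almost surely. Replacing $\dot W$ by $\dot W+\lambda^{-1}v$ in \eqref{mild} leads to the equation
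\begin{equation}
\label{ctrl}
u=\Psi+M,\qquad\Psi=w+G\star\big(b(u)+J\big),\qquad J=\s(u)\,(\rho_\e*v).
\end{equation}
Here $M(t,x)=M_t^{t,x}$ is defined by \eqref{def-M} from the present field $u$. Relations \eqref{def-q} and \eqref{q-bound} remain valid. By a {\em solution}, we mean a predictable field which satisfies \eqref{ctrl} and has $\bE\|u\|_{L^4(\cC)}^4<\infty$ for every cone.

For $c\in\bR^2$ and $|a|\leq1$, let $Y_s^{t,x}=c_1M_s^{t,x}+c_2M_s^{t,x+\e a}$. For $k\geq1$, let $\tau=t\wedge\inf\{s;[Y^{t,x}]_s\geq k\}$, and define
\[
\mathcal Z_{k,c,a}(t,x)=\exp\Big(iY_\tau^{t,x}+\tfrac12[Y^{t,x}]_\tau\Big).
\]

\begin{lemma}
\label{lem-apriori}
For every cone $\cC$, with constants depending on $\kappa$ but not otherwise on $v$,
\[
\bE\|u\|_{L^4(\cC)}^4\leq C,\qquad\qquad\bE\|\e\nabla M\|_{L^2(\cC)}^2\leq C\e^{2-d}\lambda^2.
\]
Moreover, as $\e\to0$, we have $\Pi M\to0$ and $\iint_B(\mathcal Z_{k,c,a}-1)\,dtdx\to0$ in probability, uniformly in $v$, for every bounded Borel set $B\subset[0,T]\times\bR^d$.
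\end{lemma}

\begin{proof}
The function $\phi=1+|u|$ satisfies $\phi\leq C+|M|+G\star(P\phi)$, with $P=C(1+|\rho_\e*v|)$. We apply Lemma \ref{lem-Gron} to each sample path, and get $\|\phi\|_{L^4(\cC_t)}\leq C(1+\|M\|_{L^4(\cC_t)})$ with a deterministic constant. By the BDG inequality and \eqref{q-bound},
\[
\bE|M(t,x)|^4\leq C\int_0^t\int\bE\big[\phi^4(s,x+y)\big]\pi_{t-s}(dy)ds.
\]
Since $\pi_\tau$ is carried by $\overline{B_\tau}$, it follows that $\bE\|\phi\|_{L^4(\cC_t)}^4\leq C+C\int_0^t\bE\|\phi\|_{L^4(\cC_s)}^4ds$. Gronwall's lemma gives the first bound.

On $\cC$, the field $M$ is unchanged if $\s(u)$ is replaced by $\s(u)1_\cC$. The operator $\nabla G_\tau*$ is a contraction on $L^2(\bR^d)$. By It\^o's isometry, $\bE\|\nabla M\|_{L^2(\cC)}^2\leq T\lambda^2\|\rho_\e\|_{L^2}^2\,\bE\|\s(u)\|_{L^2(\cC)}^2$, which is the second bound.

Next, $\int\varphi\,M(t,\cdot)dx=\lambda\iint\rho_\e*(\s(u)\sG_t\varphi)\,dW$. By the BDG and H\"older inequalities and \eqref{G-incr}, the fourth moment of its increment between $t$ and $t'$ is at most
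\[
C\lambda^4\|\sG_t\varphi-\sG_{t'}\varphi\|_{L^4}^4\,\bE\|\s(u)\|_{L^4(\cC)}^4\leq C\lambda^4|t-t'|^2,
\]
for a large enough cone. By Kolmogorov's criterion, $\Pi M$ has a continuous version, which tends to $0$ in probability.

Finally, $\mathcal Z_{k,c,a}(t,x)-1=\int_0^tH_s(x)\,dY_s^{t,x}$, with $|H|\leq e^{k/2}$. For fixed $t$, its integral over the section of $B$ has the form $\lambda\iint\rho_\e*(\psi\,\s(u))\,dW$. Here $\psi$ is predictable, bounded by a constant, and supported in a fixed cone. The second moment of this integral is $O(\lambda^2)$, uniformly in $t$.
\end{proof}

The next proposition identifies all limit points of the controlled solutions. Since these limits may be random, we formulate it along sample points.

\begin{proposition}
\label{key-cpt}
Let $\e_n\to0$ and $\delta>0$. Let $u_n$ solve \eqref{ctrl} with $\e=\e_n$ and a control $v_n$ such that $\|v_n\|_\cH\leq\kappa$. There are events $\Omega_n$, of probability at least $1-\delta$, with the following property. Evaluate $(u_n,v_n,J_n)$ at arbitrary points $\omega_n\in\Omega_n$. Then every subsequence has a further subsequence along which, for some $\eta\in\cH$:

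(a) $\Pi u_n\to\Pi m^\eta$ and $\|\eta\|_\cH\leq\liminf_n\|v_n\|_\cH$;

(b) $J_n\to\se^\eta\,\eta$ weakly in $L^{4/3}_\loc$;

(c) if $\psi_n\to\psi$ and $\psi_n'\to\psi'$ in $\cH$, and these functions are uniformly bounded with a common compact support, then
\[
\big\langle\rho_{\e_n}*(\psi_n\s(u_n)),\ \rho_{\e_n}*(\psi_n'\s(u_n))\big\rangle_\cH\longrightarrow\iint\psi\psi'\,(\se^\eta)^2.
\]
\end{proposition}

\begin{proof}
{\em Step 1. (choice of $\Omega_n$)} Fix an exhausting sequence of cones. By Lemma \ref{lem-apriori}, the norms $\|u_n\|_{L^4(\cC)}$ and $\|\e_n\nabla M_n\|_{L^2(\cC)}$ form countably many tight sequences, denoted $(T_{j,n})_n$. The following quantities form countably many sequences $(R_{j,n})_n$ which tend to $0$ in probability:
\begin{itemize}
\item the supremum norms of the coordinates of $\Pi M_n$;
\item the integrals $\iint_B(\mathcal Z_{k,c,a}-1)$, for integers $k$, rational $c,a$, and boxes $B$ with rational vertices;
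\item if $d=2$, the norms $\|\e_n\nabla M_n\|_{L^2(\cC)}$.
\end{itemize}
Choose $C_j$ with $\sup_n\bP(T_{j,n}>C_j)\leq\delta2^{-j-1}$, and let $R_n=\sum_{j\geq1}2^{-j}(|R_{j,n}|\wedge1)$. We take
\[
\Omega_n=\{T_{j,n}\leq C_j\mbox{ for all }j\}\cap\{R_n\leq2\bE[R_n]/\delta\}.
\]
We remove a null set so that \eqref{ctrl} and \eqref{def-q} hold for almost all $(t,x)$ and all rational $a$. At the points $\omega_n$, each sequence $T_{j,n}$ is bounded and each $R_{j,n}$ tends to $0$. The rest of the argument is deterministic, and we pass to subsequences without changing the notation.

\medskip

{\em Step 2. (compactness)} The sequence $b(u_n)+J_n$ is bounded in $L^{4/3}_\loc$. By \eqref{Str} and Lemma \ref{lem-cpt}, we may assume that $J_n\to J$ weakly in $L^{4/3}_\loc$, and that $\Psi_n\to m$ strongly in $L^2_\loc$, with $m\in L^4_\loc$. Let
\[
\Sigma_n(t,x,h)=\s\big(u_n(t,x)\big)\,\s\big(u_n(t,x+\e_nh)\big).
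\]
For each $h$, this is bounded in $L^2_\loc$. The strong convergence of $\Psi_n$ and the bound on $\e_n\nabla M_n$ give
\begin{equation}
\label{equi}
\|\Sigma_n(\cdot,\cdot,h)-\Sigma_n(\cdot,\cdot,h')\|_{L^1(\cC)}\leq C|h-h'|\,1_{\{d=3\}}+o(1),
\end{equation}
uniformly for $h,h'$ in a bounded set. By a diagonal argument, we may assume that for every $h$, $\Sigma_n(\cdot,\cdot,h)$ has a weak limit $\Sigma_\infty(\cdot,\cdot,h)$ in $L^2_\loc$. The limit satisfies \eqref{equi} without the term $o(1)$.

Translations by $O(\e_n)$ do not change weak limits. Hence $\Sigma_\infty$ is even in $h$, and $\sum_{i,j}c_ic_j\Sigma_\infty(\cdot,\cdot,h_i-h_j)$ is the weak limit of $|\sum_ic_i\s(u_n(t,x+\e_nh_i))|^2$. So for each bounded Borel set $B$, the function $h\mapsto\iint_B\Sigma_\infty(t,x,h)dtdx$ is continuous and non-negative definite. We apply Bochner's theorem, and disintegrate the spectral measures with respect to $dtdx$. This gives a measurable version of $\Sigma_\infty$ which is continuous, even and non-negative definite in $h$ for every $(t,x)$.

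Let $A=\cA[\Sigma_\infty]$. By \eqref{A-bound}, $(m,A)$ is a field of states in $L^4_\loc$. Its covariance is $Q=\cT\Sigma_\infty$. In the rest of the proof, $\av\cdot$, $\Sigma$ and $\se$ refer to this field.

\medskip

{\em Step 3. (strong convergence of the brackets)} Fix $|a|\leq1$. By \eqref{def-q}, the bracket of $M^{t,x}$ and $M^{t,x+\e_na}$ at time $t$ is $Q_n(t,x,a)=(\cT^{\e_n}\Sigma_n)(t,x,a)$. By Fubini's theorem and Lemma \ref{lem-Lambda}(i),
\[
\|(\cT^\e H)(\cdot,\cdot,a)\|_{L^1(\cC)}\leq C\sup_{|h|\leq1}\|H(\cdot,\cdot,h)\|_{L^1(\cC)},
\]
and the same holds for $\cT$. If $d=3$, take a finite Lipschitz partition of unity $(\chi_j)$ on $\overline{B_1}$, with $\chi_j$ supported within distance $r$ of a point $h_j$. If $d=2$, take only $\chi_1=1$ and $h_1=0$. By \eqref{equi}, replacing $\Sigma_n$ by $\sum_j\Sigma_n(\cdot,\cdot,h_j)\chi_j$ changes $Q_n$ by at most $Cr+o(1)$ in $L^1(\cC)$. The same replacement in $\Sigma_\infty$ changes $Q$ by at most $Cr$. We apply Lemma \ref{lem-vel} to each term and let $r\to0$. We obtain
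\begin{equation}
\label{Q-conv}
Q_n(\cdot,\cdot,a)\longrightarrow Q(\cdot,\cdot,a)\qquad\mbox{strongly in }L^1_\loc.
\end{equation}

{\em Step 4. (Gaussian local statistics)} Fix rational $c$ and $a$, with $|a|\leq1$. By \eqref{Q-conv}, $[Y^{t,x}]_t$ converges in $L^1_\loc$ to $(c_1^2+c_2^2)Q(t,x,0)+2c_1c_2Q(t,x,a)$. In particular, the subset of $\cC$ where $[Y^{t,x}]_t\geq k$ has measure at most $C/k$. Outside this set,
\[
e^{ic\cdot\bu_n(t,x,a)}=\mathcal Z_{k,c,a}(t,x)\,\exp\Big(ic_1\Psi_n(t,x)+ic_2\Psi_n(t,x+\e_na)-\tfrac12[Y^{t,x}]_t\Big).
\]
The first factor is bounded, and converges weakly to $1$ by Step 1. The second factor is bounded by $1$, and converges locally in measure to $\bE[e^{ic_1\zeta(0)+ic_2\zeta(a)}]$, where $\zeta$ is the field with state $(m,A)(t,x)$. Their product has modulus at most $1$ everywhere. Letting $n\to\infty$ and then $k\to\infty$, we see that $e^{ic\cdot\bu_n}$ converges weakly to this characteristic function.

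Let $B$ be a box. The laws of $\bu_n(\cdot,\cdot,a)$ under the normalized Lebesgue measure on $B$ have bounded fourth moments. By what precedes, they converge to the corresponding mixture of Gaussian laws. By uniform integrability, $\iint_Bg(\bu_n)\to\iint_B\av g$ for $g=b$ and $g=\s\otimes\s$. Hence $b(u_n)\to\av b$ weakly in $L^2_\loc$, and $\Sigma_\infty=\Sigma$ almost everywhere for rational $|a|\leq1$. By continuity in $a$, $f\Sigma_\infty=f\Sigma$, and so $A=\cA[\Sigma]$. We also have $m=w+G\star(\av b+J)$. By \eqref{Pi-cont} and Step 1, $\Pi u_n\to\Pi m$.

\medskip

{\em Step 5. (the limiting control)} The inner product in (c) is equal to
\[
\int f(h)\iint\psi_n(s,y)\,\psi_n'(s,y+\e_nh)\,\Sigma_n(s,y,h)\,dsdy\,dh.
\]
For each $h$, the product of the test functions converges to $\psi\psi'$ strongly in $L^2$. So this expression tends to $\iint\psi\psi'\se^2$. For bounded $\psi$ with compact support,
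\begin{equation}
\label{J-dual}
\iint\psi J_n=\big\langle v_n,\rho_{\e_n}*(\psi\,\s(u_n))\big\rangle_\cH.
\end{equation}
Hence $|\iint\psi J|\leq\liminf_n\|v_n\|_\cH\,\|\psi\se\|_\cH$. By the Riesz representation theorem, $J=\se\eta$ for some $\eta$ with $\|\eta\|_\cH\leq\liminf_n\|v_n\|_\cH$. So $(m,A)$ solves \eqref{kin}, and $(m,A)=(m^\eta,A^\eta)$ by uniqueness. This proves (a), (b) and (c).
\end{proof}

\section{Proof of the main results}
\label{sec-main}

\subsection{Limiting covariance}

{\em Proof of Theorem \ref{cov-th}:} The moment bound follows from Theorem \ref{key-bound}. Theorem \ref{key-lin}, with $\nu_n=\nu=\varphi\,dx$, gives
\begin{equation}
\label{F-N}
\lambda^{-1}F_\e(t;g,\varphi)-N_\e\big(\sL_t(g,\varphi)\big)\longrightarrow0\qquad\mbox{in }L^2(\Omega).
\end{equation}
Since $N_\e$ is centered, $\bE[F_\e(t;g,\varphi)]=o(\lambda)$.

Let $\psi$ be continuous with compact support. The bracket of the martingale defining $N_\e(\psi)$ is
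\[
\int_0^T\int(\s\otimes\s)\big(\bu(s,\bx)\big)\nu_s(d\bx)ds,\qquad\mbox{where }\nu_s(dx,da)=\psi(s,x)\psi(s,x+\e a)f(a)\,dxda.
\]
The energies $\cE_\e(\nu_s)$ are bounded. By Theorem \ref{key-bound}, the bracket converges in $L^2(\Omega)$ to $\iint\psi^2\se^2$. By the martingale central limit theorem,
\begin{equation}
\label{N-conv}
\bE[N_\e(\psi)^2]\to\bE[N(\psi)^2]\qquad\mbox{and}\qquad N_\e(\psi)\stackrel{d}{\longrightarrow}N(\psi).
\end{equation}
By \eqref{N-bound} and density, \eqref{N-conv} extends to all $\psi\in\cH$. The convergence of the covariance follows by polarization, using \eqref{F-N} and \eqref{def-cG}. \qed

\subsection{Functional CLT}

{\em Proof of Theorem \ref{FCLT}:} {\em Step 1. (finite-dimensional convergence)} The map $N_\e$ is linear. So the claim follows from \eqref{F-N}, \eqref{N-conv}, \eqref{def-cG} and the Cram\'er-Wold device.

\medskip

{\em Step 2. (tightness)} Let $g(z)=z$. By \eqref{mild}, \eqref{kin} and \eqref{N-bound},
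\[
F_\e(t;g,\varphi)=\lambda N_\e(\sG_t\varphi)+\int_0^TF_\e\big(s;b,(\sG_t\varphi)(s,\cdot)\big)ds.
\]
Both terms are linear in $\sG_t\varphi$. We use \eqref{N-bound} for the first, and Theorem \ref{key-bound} with \eqref{en-S} for the second. By \eqref{G-incr},
\[
\|F_\e(t;g,\varphi)-F_\e(t';g,\varphi)\|_p\leq C\lambda|t-t'|\qquad\mbox{for all }p\geq2.
\]
Since $F_\e(0;g,\varphi)=0$, Kolmogorov's criterion gives both the continuous modification and the tightness of $\lambda^{-1}F_\e(\cdot;g,\varphi)$ in $C[0,T]$. \qed

\subsection{Large deviations}

We use the variational formula of \cite{BDM}; see also Chapter 8 of \cite{BD}. For any bounded measurable functional $\Phi$ of the white noise on $[0,T]\times\bR^d$,
\begin{equation}
\label{BD}
-\log\bE\big[e^{-\Phi(\dot W)}\big]=\inf_v\bE\Big[\tfrac12\|v\|_\cH^2+\Phi(\dot W+v)\Big],
\end{equation}
where the infimum is over the predictable $v$ for which $\|v\|_\cH$ is a bounded random variable. For such $v$, let $u_\e^v$ be the solution $u_\e$ evaluated at $\dot W+\lambda^{-1}v$. By Girsanov's theorem, $u_\e^v$ solves \eqref{ctrl}. It has the required fourth moments, because the Girsanov density and its inverse have moments of all orders.

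\medskip

{\em Proof of Theorem \ref{LDP}:} Balls of $\cH$ are weakly compact. So by Proposition \ref{prop-kin}(ii), the infimum defining $I$ is attained when it is finite, and the level sets of $I$ are compact.

Suppose that the $\varphi_j$ separate functions. Then $\Pi m^\eta=\Pi\phi$ means that $m^\eta=\phi$. This determines $A^\eta$, by Proposition \ref{prop-kin}(i), and hence it determines $\se\eta=\partial_t^2\phi-\Delta\phi-\av b$. The control of minimal norm is the one which vanishes on $\{\se=0\}$. This proves \eqref{action}.

By the equivalence between the Laplace principle and the large deviation principle (Theorem 1.2.3 of \cite{DE}), it remains to prove that for any bounded continuous $\Theta:\cY\to\bR$,
\[
\mathcal L_\e:=-\lambda^2\log\bE\big[e^{-\Theta(\Pi u_\e)/\lambda^2}\big]\longrightarrow\mathcal L:=\inf_{\eta\in\cH}\Big\{\tfrac12\|\eta\|_\cH^2+\Theta(\Pi m^\eta)\Big\}.
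\]
We fix a sequence $\e_n\to0$.

\medskip

{\em Step 1. ($\liminf_n\mathcal L_{\e_n}\geq\mathcal L$)} By \eqref{BD}, there are controls $v_n$ such that, with $u_n=u_{\e_n}^{v_n}$,
\[
\bE\big[\tfrac12\|v_n\|_\cH^2+\Theta(\Pi u_n)\big]\leq\mathcal L_{\e_n}+1/n.
\]
In particular, $\bE\|v_n\|_\cH^2\leq C$. We switch off $v_n$ when its norm reaches $\kappa$. This decreases the cost, and changes $u_n$ only on an event of probability at most $C/\kappa^2$. So we may assume that $\|v_n\|_\cH\leq\kappa$, after adding $C/\kappa^2$ to the right side above.

Let $\Omega_n$ be the events of Proposition \ref{key-cpt}. Applying part (a) to nearly minimizing points $\omega_n$, we get
\[
\liminf_n\ \inf_{\Omega_n}\Big\{\tfrac12\|v_n\|_\cH^2+\Theta(\Pi u_n)\Big\}\geq\mathcal L.
\]
Since $|\mathcal L|\leq\|\Theta\|_\infty$, it follows that $\liminf_n\mathcal L_{\e_n}\geq\mathcal L-2\delta\|\Theta\|_\infty-C/\kappa^2$. We let $\delta\to0$ and then $\kappa\to\infty$.

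\medskip

{\em Step 2. (feedback controls)} We say that $\eta$ is {\em regular} if $\eta=\psi\,\se^\eta$ for some bounded $\psi$ with compact support. We claim that for such $\eta$,
\begin{equation}
\label{recov}
\limsup_n\mathcal L_{\e_n}\leq\tfrac12\|\eta\|_\cH^2+\Theta(\Pi m^\eta).
\end{equation}
Let $u_n=u_{\e_n}$ be the solution of \eqref{SWE}, and let
\[
v_n=1_{[0,\tau_n]}\ \rho_{\e_n}*\big(\psi\,\s(u_n)\big),
\]
where $\tau_n$ is the first time at which the accumulated squared norm of this control reaches $\|\eta\|_\cH^2+1$, or $T$ if there is no such time. Let $\widetilde\bP_n$ have density $\exp\big(\lambda^{-1}\iint v_n\,dW-\frac12\lambda^{-2}\|v_n\|_\cH^2\big)$ with respect to $\bP$. Under $\widetilde\bP_n$, the noise $\dot W-\lambda^{-1}v_n$ is white, and $u_n$ solves \eqref{ctrl} with this noise and the control $v_n$. By Jensen's inequality,
\begin{equation}
\label{Jensen}
\mathcal L_{\e_n}\leq\widetilde\bE_n\big[\tfrac12\|v_n\|_\cH^2+\Theta(\Pi u_n)\big].
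\end{equation}

We apply Proposition \ref{key-cpt} under $\widetilde\bP_n$. Take points $\omega_n\in\Omega_n$, and a subsequence along which (a)--(c) hold with some $\eta'$, and $\tau_n\to\tau$. By (b), (c) and \eqref{J-dual},
\[
\se^{\eta'}\eta'=1_{[0,\tau]}\,\psi\,(\se^{\eta'})^2,\qquad\qquad\|v_n\|_\cH^2\to\int_0^\tau\int\psi^2(\se^{\eta'})^2.
\]
On the other hand, $\se^\eta\eta=\psi(\se^\eta)^2$. By Lemma \ref{lem-Lip}, the distance between the two solutions of \eqref{kin} satisfies $\sd\leq\cR\sd$ on $\cC_\tau$, with
\[
P=C\big(1+|\psi|(\se^\eta+\se^{\eta'})\big)\in L^2(\cC).
\]
By Lemma \ref{lem-Gron}, the two solutions agree up to time $\tau$. Hence $\lim_n\|v_n\|_\cH^2\leq\|\eta\|_\cH^2$, which forces $\tau_n=T$ for large $n$. Therefore $\tau=T$, $\Pi u_n\to\Pi m^\eta$ and $\|v_n\|_\cH\to\|\eta\|_\cH$.

These limits do not depend on the points or on the subsequence. So the integrand in \eqref{Jensen} converges to the right side of \eqref{recov}, uniformly on $\Omega_n$. The integrand is bounded and $\delta$ is arbitrary, so \eqref{recov} follows.

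\medskip

{\em Step 3. (approximation by regular controls)} It remains to extend \eqref{recov} to all $\eta\in\cH$. By Proposition \ref{prop-kin}(ii), we may assume that $\eta$ is bounded with compact support. For $\delta>0$, the function $\chi_\delta(r)=r^2/(r+\delta)$ is $1$-Lipschitz on $\bR_+$, and $|\chi_\delta(r)-r|\leq\delta$. Let $(m_\delta,A_\delta)$ solve \eqref{kin} with $\chi_\delta(\se)\eta$ in place of $\se\eta$, and let $\s_\delta$ be its effective coefficient. Define
\[
\psi_\delta=\frac{\eta}{\s_\delta+\delta},\qquad\qquad\eta_\delta=\psi_\delta\,\s_\delta.
\]
Then $\s_\delta\eta_\delta=\chi_\delta(\s_\delta)\eta$, so $(m_\delta,A_\delta)=(m^{\eta_\delta},A^{\eta_\delta})$. Thus $\eta_\delta$ is regular, and $|\eta_\delta|\leq|\eta|$.

The distance between this solution and $(m^\eta,A^\eta)$ satisfies $\sd\leq\delta\,G\star|\eta|+\cR\sd$, with $P=C(1+|\eta|)$. By Lemma \ref{lem-Gron}, $\sd\to0$ in $L^4_\loc$ as $\delta\to0$. By \eqref{Pi-cont}, $\Pi m^{\eta_\delta}\to\Pi m^\eta$. We apply \eqref{recov} to $\eta_\delta$ and let $\delta\to0$. This gives \eqref{recov} for $\eta$, and hence $\limsup_n\mathcal L_{\e_n}\leq\mathcal L$. \qed

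\appendix

\section{Asymptotics of the bracket kernel}
\label{app}

{\em Proof of Lemma \ref{lem-Lambda}:} We have
\[
(\Lambda^\e_{\tau,a})^1(dy)=\lambda^2(G_\tau*f_\e)(y-\e a)\,G_\tau(dy),\qquad\qquad-\e a+(\Lambda^\e_{\tau,a})^2=(\Lambda^\e_{\tau,-a})^1.
\]
By \eqref{en-S}, $\cE(G_\tau)\leq C$. So for (i), it is enough to dominate the first marginal, and then add $G_\tau$.

\medskip

{\em Case 1. $d=3$.} Let $L=\tau/\e$. The change of variables $y=\tau\theta$, $h=a+(y'-y)/\e$ gives
\[
\Lambda^\e_{\tau,a}(\Phi)=\frac1{4\pi}\int\int_{\mathcal S_\theta}f(h)\Phi(\tau\theta,h)\,dh\,S_1(d\theta),
\]
where $\mathcal S_\theta$ is the sphere with center $a-L\theta$ and radius $L$, and $dh$ is its surface measure. The part of any sphere inside the unit ball has area at most $4\pi$. Hence the first marginal is at most $\|f\|_\infty S_\tau$, and (i) follows from \eqref{en-S}.

If $L\geq4$, the part of $\mathcal S_\theta$ inside the unit ball lies on the graph
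\[
h=a+z+\big(\sqrt{L^2-|z|^2}-L\big)\theta,\qquad z\in\theta^\perp,\quad|z|\leq2.
\]
On this graph, $|h-a-z|\leq C/L$, and the area element is $(1+O(L^{-2}))dz$. Since $f\Phi$ is Lipschitz in $h$, we get $|\Lambda^\e_{\tau,a}(\Phi)-\Lambda_{\tau,a}(\Phi)|\leq C/L$. If $L<4$, both terms are bounded. As $\min(1,1/L)\leq L^{-3/4}=\lambda^{3/2}\tau^{-3/4}$, this proves \eqref{Lam-TV} and \eqref{Lam-Lip}.

\medskip

{\em Case 2. $d=2$.} For $|y|<\tau$, let $r=\tau-|y|$. The density $G_\tau(y)=(2\pi)^{-1}(\tau^2-|y|^2)^{-1/2}$ satisfies $G_\tau(y)\leq\tau^{-1/2}r^{-1/2}$ and $|\nabla G_\tau(y)|\leq\tau^{-1/2}r^{-3/2}$. The quantity $(G_\tau*f_\e)(y-\e a)$ is a weighted average of $G_\tau$ over the ball with center $y$ and radius $2\e$. If $r\geq4\e$, the mean value theorem gives
\begin{equation}
\label{bulk}
|(G_\tau*f_\e)(y-\e a)-G_\tau(y)|\leq C\e\,\tau^{-1/2}r^{-3/2}.
\end{equation}
If $r<4\e$, we use polar coordinates. Each circle meets the ball in a length at most $C\e$, so
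\[
(G_\tau*f_\e)(y-\e a)\leq C\e^{-1}\tau^{-1/2}\int_0^{6\e}s^{-1/2}ds\leq C\tau^{-1/2}\e^{-1/2}.
\]
It follows that
\begin{equation}
\label{dom2}
(\Lambda^\e_{\tau,a})^1\leq C\lambda^2\int_0^\tau\frac{\tau-r}{\tau}\,\frac{S_{\tau-r}}{\sqrt{r(r+\e)}}\,dr.
\end{equation}
We have $\lambda^2\int_0^T(r(r+\e))^{-1/2}dr\leq C$, and $\frac{\tau-r}{\tau}\cE(S_{\tau-r})\leq C\tau^{-3/4}$ by \eqref{en-S}. This proves (i).

By \eqref{dom2}, the region $r<4\e$ has mass $O(\lambda^2)$. By \eqref{bulk}, replacing the marginal by $\lambda^2G_\tau^2(y)dy$ on the region $r\geq4\e$ creates an error of mass at most $C\lambda^2\e\int_{4\e}^\infty r^{-2}dr\leq C\lambda^2$. Moreover,
\[
\lambda^2G_\tau^2(y)1_{\{r\geq4\e\}}dy=\frac{\lambda^2}{4\pi}\int_0^\tau1_{\{r\geq4\e\}}\Big(\frac1r-\frac1{2\tau-r}\Big)S_{\tau-r}\,dr.
\]
The part containing $1/(2\tau-r)$ has mass $O(\lambda^2)$. Replacing $1_{\{r\geq4\e\}}$ by $1_{(\e,1)}(r)$ in the other part also costs $O(\lambda^2)$. Hence
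\[
\Big\|(\Lambda^\e_{\tau,a})^1-\frac1{4\pi}\int_{[0,\tau)}S_{\tau-r}\,\ell_\e(dr)\Big\|\leq C\lambda^2,
\]
which implies \eqref{Lam-TV}. Finally, \eqref{Lam-Lip} follows from \eqref{Lam-TV}, because $\int r\,\ell_\e(dr)\leq\lambda^2$ and $\ell_\e([\tau,\infty))\leq\lambda^2|\log\tau|\leq C\lambda^2\tau^{-3/4}$. \qed

\end{document}
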